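# Uniqueness and co-existence of traveling waves in the nonlocal KPP-Fisher equation with symmetric interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniqueness of traveling waves for the equation $u_t=u_{xx}+u(1-K*u)$ when individuals compete with their neighbors on both sides. If $K$ is an even Pólya frequency density, for instance a Gaussian or Laplace kernel of any width, then for each speed $c\ge2$ there is exactly one semi-wavefront up to translation. The wave need not be monotone, no parameter is assumed small, and the critical speed is included. The method also gives uniqueness of wavefronts for standard models with spatio-temporal delay. Symmetry alone, however, does not imply uniqueness. For every $c\ge2$ and every $n$, we construct a smooth, positive, even kernel, whose ratio to a Gaussian is arbitrarily close to $1$, with at least $n$ different wavefronts of speed $c$.

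## 1. Introduction and main results

We consider the nonlocal KPP-Fisher equation
$$u_t=u_{xx}+u(1-K*u),\qquad u\ge0,\quad (t,x)\in\mathbb R^2,\tag{1}$$
where $K$ is a probability density and the convolution is taken in $x$. The profile of a solution $u=\phi(x+ct)$ satisfies
$$\phi''(t)-c\phi'(t)+\phi(t)\big(1-(K*\phi)(t)\big)=0,\qquad t\in\mathbb R.\tag{2}$$
A bounded non-negative solution of (2) with $\phi(-\infty)=0$ is a *semi-wavefront* if $\liminf_{t\to+\infty}\phi(t)>0$, and a *wavefront* if $\phi(+\infty)=1$. Semi-wavefronts exist precisely when $c\ge2$. This was proved by Berestycki, Nadin, Perthame and Ryzhik [4] and, for arbitrary $K$, by Hasík, Kopfová, Nábělková and Trofimchuk [14, Theorem 1]. Our subject is how many waves there are. Uniqueness always means uniqueness up to translation.

### 1.1. One-sided kernels and monotone profiles: known results

If $K$ is supported in a bounded part of $[0,+\infty)$, then (2) is a delay equation. In this case Solar and Trofimchuk [21] proved uniqueness of the semi-wavefront for every $c\ge2$; fast fronts had been treated in [11]. Interaction on the other side can destroy uniqueness. By [14], the advanced kernel $\delta(s+c\tau)$ admits a three-dimensional family of wavefronts when $3\pi/2<\tau<7\pi/2$ and $c$ is large. A toy model had predicted such co-existence [18].

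The even kernels used in most applications lie between these two cases. Fang and Zhao [10] proved uniqueness *among monotone wavefronts*; see also [15]. But monotone wavefronts exist only if
$$\chi(z):=z^2-cz-\hat K(z),\qquad \hat K(z):=\int_{\mathbb R}K(s)e^{-zs}\,ds,$$
has a negative zero, and this fails for wide Gaussian kernels. Formal asymptotics show that the profile then develops a train of tall spikes [5]. Uniqueness for symmetric bell-shaped kernels is sometimes stated as a fact (see the abstract of [6]). To our knowledge, it has not been proved in the non-monotone regime even for the Gaussian, and no even kernel with two wavefronts of the same speed was known.

### 1.2. Totally positive kernels: uniqueness for all admissible speeds

A probability density $K$ is a *Pólya frequency (PF) density* if $\det\big(K(t_i-s_j)\big)\ge0$ for all $n$ and all $t_1<\dots<t_n$, $s_1<\dots<s_n$. By Schoenberg's theorem [20], these are, up to null sets, the densities for which
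$$\hat K(z)=e^{\alpha z^2-hz}\prod_j\frac{e^{\delta_jz}}{1+\delta_jz},\qquad \alpha\ge0,\quad h,\delta_j\in\mathbb R,\quad 0<\alpha+\sum_j\delta_j^2<\infty,$$
in an open strip containing the imaginary axis. The class contains the Gaussian, Laplace, logistic and hyperbolic secant densities. It is closed under dilations, translations and convolutions.

**Theorem 1.** *Let $K$ be an even PF density and let $c\ge2$. Then (2) has exactly one semi-wavefront up to translation, and it is a wavefront.*

We deduce this from a statement that does not require symmetry.

**Theorem 2.** *Let $K$ be a PF density and let $c\ge2$. Assume*

**(H)** *for some $a\in(0,c)$ interior to the interval of convergence of $\hat K$, the function $\xi\mapsto\chi(a+i\xi)$ has no real zeros, and the increment of its argument over $\mathbb R$ is zero.*

*Then (2) has at most one wavefront up to translation.*

Since $\chi(a+i\xi)\sim-\xi^2$ as $|\xi|\to\infty$, condition (H) holds whenever
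$$\chi(a+i\xi)\notin[0,+\infty)\quad\text{for all }\xi\in\mathbb R.\tag{3}$$
The example of [14], whose kernel is a limit of PF densities, indicates that some condition of this kind is needed.

**Proof of Theorem 1.** A semi-wavefront exists by [14, Theorem 1], and each semi-wavefront is a wavefront by Lemma 3 below. Since $K$ is even, $\operatorname{Im}\chi(i\xi)=-c\xi$, while $\chi(0)=-1$. Thus (3) holds for $a=0$. For small $a>0$, it holds on $|\xi|\le2$ by continuity, and on $|\xi|\ge2$ because $\operatorname{Re}\chi(a+i\xi)\le-\xi^2+\hat K(a)<0$. Now apply Theorem 2. ∎

Theorem 2 also covers the spatio-temporal models of Britton [8] and Ashwin et al. [2], with delays of any size. Set $\Gamma(s)=(2\pi)^{-1/2}e^{-s^2/2}$ and $\Gamma_\sigma(s)=\Gamma(s/\sigma)/\sigma$.

**Corollary 1.** *Let $\sigma,\tau>0$ and $n\in\mathbb N$. Replace $K*u$ in (1) by*
$$\big(\Gamma_\sigma*u(t-\tau,\cdot)\big)(x)\qquad\text{or by}\qquad\int_0^\infty\frac{r^{n-1}e^{-r/\tau}}{\tau^n(n-1)!}\,\big(\Gamma_{\sqrt{2r}}*u(t-r,\cdot)\big)(x)\,dr.$$
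*Then for each $c\ge2$ there is at most one wavefront up to translation.*

**Proof.** The profiles solve (2) with the PF densities given by $\hat K(z)=e^{\sigma^2z^2/2-c\tau z}$ and $\hat K(z)=(1+\tau z(c-z))^{-n}$, respectively. In the second case, $\chi(c/2+i\xi)<0$. In the first, take $a=\min\{c\tau/\sigma^2,c/2\}$. Then either $\hat K(a+i\xi)>0$, or $|\hat K(a+i\xi)|<1\le a(c-a)$. In both situations $\operatorname{Re}\chi(a+i\xi)<0$. ∎

The proof of Theorem 2 has two steps. Counting sign changes shows that the linear equation for the logarithmic ratio of two waves has only the zero solution once its coefficient is cut off to a compact set. A Wiener–Hopf estimate then removes the cut-off. The first step is related to the discrete Lyapunov functions of Mallet-Paret and Sell [17] and to the sign non-reversal argument of Gale and Nikaido [12].

### 1.3. General even kernels: co-existence of arbitrarily many wavefronts

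Total positivity cannot be omitted from Theorem 1.

**Theorem 3.** *Let $c\ge2$, $n\in\mathbb N$ and $\varepsilon\in(0,1)$. There are $L_0>0$ and an even $C^\infty$ probability density $J$, with $|J/\Gamma-1|\le\varepsilon$ on $\mathbb R$, such that the following holds. For every $L\ge L_0$, equation (2) with $K(s)=J(s/L)/L$ has at least $n$ wavefronts, no two of which are translates of each other.*

Unlike the waves of [14], these do not come from an asymmetry of the kernel. Indeed, the proof of Theorem 1 shows that (H) holds for them.

The mechanism is nonlinear. For large $L$, the wave begins with a spike. A first perturbation of $\Gamma$ splits this spike into two. A second, rapidly oscillating perturbation makes each spike produce a small ripple in $K*\phi$ midway between them. The two ripples reinforce or cancel each other according to the distance between the spikes. Diffusion makes the growth of $\phi$ across the gap depend on the square of the total ripple, and many distances become admissible.

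The paper is organized as follows. Section 2 collects the basic properties of waves, and Section 3 constructs connected families of them. Theorem 2 is proved in Section 4. Section 5 analyzes the limit $L\to\infty$, and Section 6 completes the proof of Theorem 3.

## 2. A priori estimates and the behavior of waves at infinity

From now on $c\ge2$ is fixed, and $0<\lambda\le1\le\mu$ are the roots of $z^2-cz+1=0$. We write $t_\pm=\max\{\pm t,0\}$. All kernels are non-negative, non-zero, and satisfy $\int K(s)e^{\delta|s|}ds<\infty$ for some $\delta>0$. We allow $|K|_1\ne1$, since $\phi$ solves (2) with the kernel $K$ if and only if $|K|_1\phi$ solves it with $K/|K|_1$.

By a *wave* we mean a positive bounded solution of (2) with $\phi(-\infty)=0$. Every semi-wavefront is a wave, because a zero of $\phi\ge0$ would be a double zero of a solution of a linear second order equation. By (2) and interpolation, $\phi',\phi'',\phi'''$ are bounded. With $k=K*\phi$, the function $p=\phi'/\phi$ satisfies
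$$p'=k-(p-\lambda)(p-\mu).\tag{4}$$
Set
$$f(k)=\tfrac12\Big(c-\sqrt{c^2-4+4k}\Big),\qquad k\ge0.$$
This function is strictly decreasing, $f(0)=\lambda$, $f(1)=0$, and
$$cf(k)=1-k+f(k)^2=1-k+c^{-2}(1-k)^2+O(|1-k|^3),\qquad k\to1.\tag{5}$$

**Lemma 1.** *Let $k$ be continuous with $0\le k\le k_0$. Then (4) has exactly one solution $p=\mathcal Rk$ defined on $\mathbb R$ with $p\le\lambda$. Moreover:*

1. *$\mathcal Rk\ge f(k_0)$, $\mathcal R$ commutes with translations, and $\mathcal Rk=f(k)$ for constant $k$;*
2. *if $0\le k_j\le k_0$ and $k_j\to k$ locally uniformly, then $\mathcal Rk_j\to\mathcal Rk$ locally uniformly;*
3. *every wave satisfies $\phi'/\phi=\mathcal R(K*\phi)$.*

**Proof.** The interval $[f(k_0),\lambda]$ is invariant for (4) in backward time. A subsequence of the solutions with $p(j)=\lambda$, $j\to+\infty$, therefore converges to an entire solution with values in this interval. If $p_2<p_1\le\lambda$ were two entire solutions, then
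$$(p_1-p_2)'=(c-p_1-p_2)(p_1-p_2)\ge(p_1-p_2)^2,$$
which forces blow-up in finite time. Uniqueness gives 1 and, together with the Arzelà–Ascoli theorem, gives 2.

For a wave, the bounded function $z=\phi'-\lambda\phi$ solves $z'-\mu z=k\phi$. Hence, as in [14, Lemma 3],
$$\phi'(t)-\lambda\phi(t)=-\int_t^\infty e^{\mu(t-s)}k(s)\phi(s)\,ds<0.\tag{6}$$
This proves 3. ∎

**Lemma 2.** *Let $j=0$ if $c>2$ and $j=1$ if $c=2$. For each wave, $\phi(t)/(|t|^je^{\lambda t})$ has a finite positive limit as $t\to-\infty$.*

**Proof.** Since $k(-\infty)=0$, Lemma 1, applied to translates of $k$, gives $p(-\infty)=\lambda$. Thus $y=\phi e^{-\lambda t}$ grows subexponentially at $-\infty$. Also $\phi\le Ce^{\delta t}$, and hence $k\le Ce^{\delta t}$, on $\mathbb R$ for small $\delta>0$. Therefore $I=\int_{\mathbb R}ky$ is finite and positive. By (6),
$$y'(t)=-\int_t^\infty e^{(\mu-\lambda)(t-s)}k(s)y(s)\,ds,\qquad y(+\infty)=0.$$
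If $c>2$, then $y(-\infty)=I/(\mu-\lambda)$. If $c=2$, then $y'(-\infty)=-I$. ∎

The next auxiliary fact is proved in [4] for kernels with positive Fourier transform and in [1] for fast waves. We use the multiplier $\phi'$, as in [1], but apply it to (4).

**Lemma 3.** *If $K$ is even and $|K|_1=1$, then every wave satisfies $\phi(+\infty)=1$.*

**Proof.** Multiplying (4) by $\phi'=p\phi$, we get
$$(c-p/2)\,\phi p^2=\big(\phi p^2/2+\phi\big)'-\phi'k.$$
Put $h_s(t)=\phi'(t)\phi(t-s)$. Since $K$ is even,
$$2\phi'k=(\phi k)'+\int K(s)\big[h_s(t)-h_s(t+s)\big]\,ds.$$
The integral of the bracket over any $t$-interval is at most $2|s|\,|\phi|_\infty|\phi'|_\infty$ in modulus. As $c-p/2\ge3/2$, it follows that $\phi p^2\in L^1(\mathbb R)$, and so $\phi'\in L^2(\mathbb R)$.

Since $\phi''$ and $\phi'''$ are bounded, $\phi'$ and $\phi''$ tend to $0$ at $+\infty$. Then $k-\phi\to0$, and (2) shows that $\phi(+\infty)$ exists and equals $0$ or $1$. In the first case Lemma 1 would give $p(+\infty)=\lambda>0$, which is impossible. ∎

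## 3. Existence of connected families of waves

Theorem 3 requires a parametric form of the existence theorem. As in [14], we use a truncation and a fixed point argument. We rely on the following form of the Leray–Schauder continuation principle, due to Browder [9].

**(B)** *Let $\mathfrak K$ be a non-empty compact convex subset of a Banach space, and let $\mathcal F:[\theta_1,\theta_2]\times\mathfrak K\to\mathfrak K$ be continuous. Then $\{(\theta,p):\mathcal F(\theta,p)=p\}$ contains a connected set which projects onto $[\theta_1,\theta_2]$.*

**Lemma 4.** *Let the kernels $K_\theta$, $\theta\in[\theta_1,\theta_2]$, depend continuously on $\theta$ in $L^1(\mathbb R)$, and let $K_\theta\ge\kappa_0>0$ on $[-2,2]$. Give $C(\mathbb R)$ the topology of locally uniform convergence. Then there is a connected set $\mathcal C\subset[\theta_1,\theta_2]\times C(\mathbb R)$, projecting onto $[\theta_1,\theta_2]$, such that for each $(\theta,\phi)\in\mathcal C$ the function $\phi$ is a wave for $K_\theta$ and $\phi(t)\le e^{\lambda t/2}$ for $t\le0$.*

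**Proof.** Put $U=1+6/\kappa_0$ and $k_0=U\max_\theta|K_\theta|_1$. Let $\mathfrak K$ be the set of $k_0$-Lipschitz functions $p:\mathbb R\to[f(k_0),\lambda]$. It is convex and compact in the norm $\sup e^{-|t|}|p(t)|$, and convergence in $\mathfrak K$ is locally uniform convergence. For $\epsilon\in(0,1)$, define
$$\phi_p(t)=\epsilon\exp\int_0^tp,\qquad\bar\phi_p=\min\{\phi_p,\ U,\ \epsilon e^{t_+}\},\qquad\mathcal F(\theta,p)=\mathcal R(K_\theta*\bar\phi_p).$$
By Lemma 1 and (4), $\mathcal F$ is continuous and takes values in $\mathfrak K$.

As $\epsilon\to0$, we have $K_\theta*\bar\phi_p\to0$ uniformly on each half-line $(-\infty,t_1]$, uniformly in $(\theta,p)$. By Lemma 1, applied to translates, we can fix $\epsilon$ so that $\mathcal F(\theta,p)\ge\lambda/2$ on $(-\infty,0]$ for all $(\theta,p)$.

Let $p=\mathcal F(\theta,p)$. Then $\phi_p\le\epsilon e^{\lambda t/2}$ for $t\le0$ and $\phi_p\le\epsilon e^t$ for $t\ge0$. Hence $\bar\phi_p=\min\{\phi_p,U\}$.

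Suppose that $\phi_p$ reaches $U$, for the first time at $t_0$. Then $p(t_0)\ge0$. Since $p\le1$, we have $\bar\phi_p\ge U/e$ on $[t_0-1,t_0]$, so $K_\theta*\bar\phi_p>2$ on $[t_0,t_0+1]$. By (4), $p'>1$ on the latter interval as long as $0\le p\le\lambda$. This gives $p(t_0+1)>1$, a contradiction. Therefore $\bar\phi_p=\phi_p$, and $\phi_p$ is a wave. It remains to apply (B). ∎

## 4. Proof of Theorem 2

We use two classical results. Null sets are disregarded when sign changes are counted.

**(VD)** Variation diminishing property [16, Chapter 5, Theorem 3.1]. *Let $K$ be a PF density, and let $v$ be a bounded measurable function with $n<\infty$ sign changes. Then $K*v$ has at most $n$ sign changes. If it has exactly $n$, its signs occur in the same order as those of $v$.*

**(FS)** Stability of finite sections [13, Chapter III]; see also [3, 7]. *Let $b\in L^1(\mathbb R)$. Suppose that $1+\int b(t)e^{-i\xi t}dt$ does not vanish for $\xi\in\mathbb R$ and has winding number zero. Then, for all large $R$, the operators $h\mapsto h+\int_0^Rb(\cdot-s)h(s)\,ds$ are invertible in $L^1(0,R)$, with uniformly bounded inverses.*

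Applying (FS) to $b(-t)$ and taking adjoints, we obtain the same statement in $L^\infty(0,R)$.

Let $\phi_1,\phi_2$ be wavefronts. As in [21], we translate them so that their leading edges agree: by Lemma 2 we may assume that $\phi_1/\phi_2\to1$ at $-\infty$. Set
$$w=\ln\frac{\phi_1}{\phi_2},\qquad\rho=\int_0^1\phi_1^r\phi_2^{1-r}\,dr,\qquad E(t)=\phi_1(t)\phi_2(t)e^{-ct}.$$
The functions $w,w'$ are bounded, and $\phi_1-\phi_2=\rho w$. The positive function $\rho$ decays exponentially at $-\infty$ and tends to $1$ at $+\infty$. Subtracting the two equations (4), we see that $u=w$ solves
$$(Eu')'=E\cdot(K*v),\qquad u(-\infty)=0,\qquad(Eu')(+\infty)=0,\tag{7}$$
with $v=\rho w$.

By Lemma 2, $E(t)\sim\mathrm{const}\cdot t^{2j}e^{(\lambda-\mu)t}$ at $-\infty$. Hence $S(t)=\int_{-\infty}^tdr/E(r)$ is finite, also when $c=2$. At $+\infty$ we have $E\sim e^{-ct}$ and $S\sim e^{ct}/c$. In particular, $S(t)E(t)\le C(1+t_-)$. Define
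$$A(t,r)=S(\min\{t,r\})E(r),\qquad A_0(t)=c^{-1}\min\{1,e^{ct}\},\qquad G(t,s)=\int A(t,r)K(r-s)\,dr.$$
Considering $r\le t_+$ and $r\ge t_+$ separately, we find
$$0<A(t,r)\le C(1+r_-)A_0(t_+-r),\qquad\frac{A(t,r)}{A_0(t-r)}\to1\quad\text{as }\min\{t,r\}\to+\infty.\tag{8}$$
Put $K_1(s)=(1+|s|)K(s)$. Then
$$0\le G(t,s)\le C(1+s_-)(A_0*K_1)(t_+-s).$$
The function $A_0*K_1$ is bounded, and it is integrable with the weight $e^{-at}$.

Write $\mathcal Gv=\int G(\cdot,s)v(s)\,ds$ and $\|h\|=\operatorname{ess\,sup}e^{-at_+}|h(t)|$. The bound on $G$ gives
$$|\mathcal Gv|_\infty\le C\int(1+s_-)|v(s)|\,ds,\qquad\text{and}\qquad\|\mathcal Gv\|\le C\|v\|\ \text{ if }v=0\text{ on }(-\infty,0).\tag{9}$$
If $|v|\le C\rho$, two integrations and Fubini's theorem show that $u=-\mathcal Gv$ is the unique solution of (7). In particular,
$$w=-\mathcal G(\rho w).\tag{10}$$

**Lemma 5.** *Let $\tilde\rho\ge0$ be bounded, measurable and compactly supported. If a continuous function $u$ satisfies $u=-\mathcal G(\tilde\rho u)$, then $u\equiv0$.*

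**Proof.** Suppose that $u\not\equiv0$, so that $\tilde\rho u$ is not zero almost everywhere. For $\delta>0$, put $v=\tilde\rho u\,\mathbf 1_{\{|u|\ge\delta\}}$ and $\tilde u=-\mathcal Gv$. By (9),
$$|\tilde u-u|_\infty\le C\delta\,\operatorname{meas}\{s\in\operatorname{supp}\tilde\rho:\ 0<|u(s)|<\delta\}=o(\delta),\qquad\delta\to0.$$
Fix $\delta$ so that $v\ne0$ and $|\tilde u-u|_\infty<\delta/2$. Then $\tilde u>\delta/2$ where $v>0$, and $\tilde u<-\delta/2$ where $v<0$. The bounded sets $\{v>0\}$ and $\{v<0\}$ are thus a positive distance apart, so $v$ has a finite number $n$ of sign changes. Replacing $u$ by $-u$ if necessary, we assume that its first sign is positive. Then $\{\tilde u\ne0\}$ has components $I_0<\dots<I_n$ with $(-1)^i\tilde u>0$ on $I_i$.

We claim that each $I_i$ contains a point $r_i$ with $(-1)^i(K*v)(r_i)<0$. Otherwise, by (7), $(-1)^iE\tilde u'$ is non-decreasing on $I_i$. Its limit at the right end of $I_i$ is non-positive, whether this end is finite or infinite. Therefore $(-1)^i\tilde u$ is non-increasing on $I_i$. But this positive function tends to $0$ at the left end of $I_i$, even if that end is $-\infty$. This contradiction proves the claim.

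So $K*v$ takes alternating signs at $r_0<\dots<r_n$, beginning with a negative one. This contradicts (VD). ∎

**Lemma 6.** *There are $T,C>0$ such that, for all large $R$ and all $g\in L^\infty(T,R)$, the equation*
$$h+\mathcal G(\rho h)=g\quad\text{on }(T,R)$$
*has a solution $h\in L^\infty(T,R)$ with $\|h\|\le C\|g\|$. Here $h$ and $g$ are extended by zero.*

**Proof.** Let $\gamma=A_0*K$. On the line $\operatorname{Re}z=a$,
$$1+\hat\gamma(z)=1+\frac{\hat K(z)}{z(c-z)}=\frac{-\chi(z)}{z(c-z)}.$$
The denominator has positive real part, and its argument tends to $0$ at both ends of the line. By (H), we can apply (FS) to $b(t)=\gamma(t)e^{-at}$. This proves the assertion with $\gamma*h$ in place of $\mathcal G(\rho h)$, with a constant independent of $T>0$ and $R$, provided that $R-T$ is large.

Now let $t,s\ge T$, and split the integral defining $G(t,s)$ at $r=T/2$. By (8) and $\rho(+\infty)=1$,
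$$|G(t,s)\rho(s)-\gamma(t-s)|\le\epsilon_T\,\gamma(t-s)+C\big(A_0*(K_1\mathbf 1_{(-\infty,-T/2)})\big)(t-s),$$
where $\epsilon_T\to0$ as $T\to+\infty$. The right side, as a function of $x=t-s$, tends to $0$ in $L^1(e^{-ax}dx)$. The two operators on $(T,R)$ therefore differ by an operator of arbitrarily small norm, uniformly in $R$. A Neumann series completes the proof. ∎

**Proof of Theorem 2.** Take $T$ from Lemma 6. For small $\delta>0$, set
$$R=1/\delta,\qquad Z=\{t\le T:\ |w(t)|<\delta\}\cup[R,+\infty),\qquad g=\mathcal G(\rho w\mathbf 1_Z).$$
By (9) and dominated convergence,
$$\|g\|\le C\delta\int_{\{s\le T:\ 0<|w(s)|<\delta\}}(1+s_-)\rho(s)\,ds+Ce^{-a/\delta}=o(\delta).$$
Let $h$ be given by Lemma 6 for the restriction of $g$ to $(T,R)$. Put
$$v=\rho\,(w-w\mathbf 1_Z+h),\qquad u=-\mathcal Gv.$$
By (10), $u=w+g-\mathcal G(\rho h)$, so $\|u-w\|=o(\delta)$. We compare $v$ and $u$ on three sets.

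- On $Z$, we have $v=0$.
- On $(T,R)$, we have $u=w+h$, and hence $v=\rho u$.
- The remaining set $\{t\le T:|w(t)|\ge\delta\}$ is bounded, because $w(-\infty)=0$. For small $\delta$ we have $|u-w|\le\delta/2$ on it. Hence $v=(\rho w/u)\,u$ there, with $0<w/u\le2$.

Thus $v=\tilde\rho u$ almost everywhere, with $\tilde\rho$ as in Lemma 5. That lemma gives $u\equiv0$, and so $\|w\|=o(\delta)$. Letting $\delta\to0$, we obtain $w\equiv0$, that is, $\phi_1=\phi_2$. ∎

## 5. Wide kernels and their limit profiles

Call an even $C^1$ function $J$ *admissible* if $\Gamma/2\le J\le2\Gamma$ and $J=\Gamma$ outside $[-1,1]$. If $L\ge1$ and $\phi$ is a wave for the kernel $J(\cdot/L)/L$, we call $\varphi(s)=\phi(Ls)$ a *$(J,L)$-wave*. It satisfies
$$L^{-2}\varphi''-cL^{-1}\varphi'+\varphi=\varphi\cdot(J*\varphi).\tag{11}$$
By Lemmas 2 and 3, it is integrable at $-\infty$ and has a positive limit at $+\infty$.

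**Lemma 7.** *There is $C_0$, depending only on $c$, such that $\int_s^{s+1}\varphi\le C_0$ for all $s$ and all $(J,L)$-waves with admissible $J$.*

**Proof.** By translation, take $s=0$. Put $a_i=\int_i^{i+1}\varphi$, so that $J*\varphi\ge\Gamma(1)a_i/2$ on $[i,i+1]$. Multiply (11) by $1/\cosh s$ and integrate by parts. The first two derivatives of this weight are bounded in modulus by the weight itself. Hence
$$\sum_ie^{-|i|}a_i^2\le C\sum_ie^{-|i|}a_i<\infty,$$
and the Cauchy–Schwarz inequality bounds $a_0$. ∎

A *limit profile for $J$* is a pair $(X,m)$, where $m$ is a non-negative measure with mass at most $C_0$ on each open unit interval, $X\in C^1(\mathbb R)$, and
$$X'=f(J*m),\qquad X\le0=X(0),\qquad\operatorname{supp}m\subset\{s\ge0:\ X(s)=0\}.\tag{12}$$
Each zero of $X$ is a maximum point, so
$$J*m=1\quad\text{at every zero of }X.\tag{13}$$
Constrained problems of this kind underlie the formal spike asymptotics of Billingham [5] and the Hamilton–Jacobi approach of Perthame and Génieys [19].

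**Lemma 8.** *Let $0<\kappa\le1/4$, $L_j\to\infty$, and $J_j\to J$ in $C^1$, where all the kernels are admissible. Let $\varphi_j$ be $(J_j,L_j)$-waves with $\int_{-\infty}^0\varphi_j=\kappa$. Then $\int_{-\infty}^{-R}\varphi_j\to0$ for some $R>0$. Moreover, a subsequence of $\varphi_j\,ds$ converges vaguely to a translate of the measure $m$ of a limit profile for $J$.*

**Proof.** By Lemma 7, the functions $k_j=J_j*\varphi_j$ are uniformly bounded and uniformly Lipschitz. For any points $s_j$, a subsequence of $t\mapsto k_j(s_j+t/L_j)$ thus converges locally uniformly to a constant. By Lemma 1, the functions $X_j=L_j^{-1}\ln\varphi_j$ satisfy
$$|X_j'-f(k_j)|_\infty\to0.$$
In particular, they are uniformly Lipschitz. Together with Lemma 7, this gives $\limsup_j\sup_{\mathbb R}X_j\le0$.

If $R$ is large, then
$$k_j\le2\Gamma(0)\kappa+2C_0\sum_{i\ge0}\Gamma(R-1+i)\le\tfrac12\quad\text{on }(-\infty,1-R].$$
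On this half-line, $X_j'\ge f(1/2)/2>0$ for large $j$. Hence $\int_{-\infty}^{-R}\varphi_j\to0$ and $\int_{-R}^0\varphi_j\to\kappa$. The latter implies $\max_{[-R,0]}X_j\to0$.

Along a subsequence, therefore, $X_j\to X\le0$ locally uniformly and $\varphi_j\,ds\to m\ne0$ vaguely. By Lemma 7, $k_j\to J*m$ locally uniformly, so $X'=f(J*m)$. The measure $m$ vanishes on $(-\infty,-R)$ and on $\{X<0\}$. Translating $\min\operatorname{supp}m$ to the origin gives (12). ∎

We say that limit profiles converge if the functions converge locally uniformly and the measures converge vaguely.

**Lemma 9.** *(i) If $J_j/\Gamma\to1$ uniformly, then every sequence of limit profiles for $J_j$ has a subsequence converging to a limit profile for $\Gamma$.*

*(ii) There are positive constants $d\le1/4$, $\beta_\pm$, $M_-$ such that every limit profile for $\Gamma$ satisfies*
$$\beta_-\le(\Gamma*m)'\le\beta_+\ \text{ on }[-4d,4d],\qquad X(s)<0\ \text{ for }0<|s|\le4d,\qquad M_-\le m(\{0\})\le C_0.$$

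**Proof.** (i) By the mass bound, along a subsequence $m_j\to m$ vaguely and $J_j*m_j\to\Gamma*m$ locally uniformly. Then $X_j$ converges too. Each point of $\operatorname{supp}m$ is a limit of points of $\operatorname{supp}m_j$, so (12) passes to the limit.

(ii) Put $k=\Gamma*m$. We have $m((0,\infty))>0$, since otherwise $k(+\infty)=0$ and $X(+\infty)=+\infty$. Therefore $k'>0$ on $(-\infty,\sigma]$, where $\sigma=\min\operatorname{supp}m\ge0$. By (13), $k(0)=k(\sigma)=1$, so $\sigma=0$.

By (i), the limit profiles for $\Gamma$ form a compact set, on which $k'(0)$ is positive and continuous. As $k''$ is uniformly bounded, we obtain $d$ and $\beta_\pm$. Then $X'=f(k)$ shows that $X(s)<0$ for $0<|s|\le4d$. So $0$ is the only point of $\operatorname{supp}m$ in $[-4d,4d]$. Its mass is thus a positive continuous function on the same compact set. ∎

We now define the kernels of Theorem 3. Put $B=\pi\beta_+/M_-$. Fix even $C^\infty$ functions $\zeta,\psi$ such that
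$$\zeta=1\text{ on }[-d,d],\qquad\operatorname{supp}\zeta\subset[-2d,2d],\qquad\operatorname{supp}\psi\subset[-\tfrac12,\tfrac12],\qquad\int\psi^2=1.$$
For $\eta>0$ and $\theta\in\mathbb R$, set
$$J_{\eta,\theta}(s)=\Gamma(s)+\eta B\zeta(s)\cos\frac s\eta+\eta^{3/4}\,\psi\Big(\frac{|s|}\eta-\frac\pi2\Big)\cos\Big(\frac{|s|}{\eta^2}+\theta\Big).\tag{14}$$
For small $\eta$ these kernels are smooth and admissible. Also $J_{\eta,\theta}/\Gamma\to1$ as $\eta\to0$, uniformly in $s$ and $\theta$. With a length $\ell$ we associate the numbers
$$q=2c^2B\,\frac{\pi\eta-\ell}{\eta^{3/2}},\qquad\Psi=\frac\ell{\eta^2}+2\theta.\tag{15}$$

**Lemma 10.** *Let $\eta$ be sufficiently small. Then for every $\theta$ and every limit profile $(X,m)$ for $J_{\eta,\theta}$, the restriction of $m$ to $[0,4d]$ has the form $m_0\delta_0+m_1\delta_\ell$, where $m_0,m_1>M_-/8$ and $2\eta<\ell<4\eta$. Moreover,*
$$M_-\cos^2\frac\Psi2-\frac{M_-}4<q<C_0\cos^2\frac\Psi2+\frac{M_-}2.\tag{16}$$

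**Proof.** Take any sequence $\eta\to0$, with arbitrary phases $\theta$ and limit profiles $(X,m)$. It suffices to prove the assertion along a subsequence. By Lemma 9, we may assume that $(X,m)$ converges to a limit profile $(X^0,m^0)$ for $\Gamma$. Put $M=m^0(\{0\})$ and $\beta=(\Gamma*m^0)'(0)$.

*Step 1: localization.* Let $\mathcal Z$ be the set of zeros of $X$ in $[-4d,4d]$, and let $\bar m$ be the restriction of $m$ to $[0,4d]$. By Lemma 9, $\mathcal Z$ shrinks to $\{0\}$. The measure $\bar m$ is carried by $\mathcal Z$, and its mass tends to $M$.

The function $F=\Gamma*m$ has a uniformly bounded second derivative, and $F'\ge\beta_-/2$ on $[-4d,4d]$. For $|s|\le d/2$,
$$k(s):=(J_{\eta,\theta}*m)(s)=F(s)+\eta B\int\cos\frac{s-r}\eta\,\bar m(dr)+\omega(s),\tag{17}$$
where $\omega$ is the convolution of $\bar m$ with the last term of (14). We have
$$|\omega|_\infty=O(\eta^{3/4}),\qquad\sup_{s_1,s_2}\Big|\int_{s_1}^{s_2}\omega\Big|=O(\eta^{11/4}),\tag{18}$$
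where the second estimate follows from one integration by parts.

By (13), $F=1+O(\eta^{3/4})$ on $\mathcal Z$. Hence there is a point $s_*\to0$ with $F(s_*)=1$, and $\mathcal Z$ lies in an interval $|s-s_*|\le C\eta^{3/4}$. On this interval $k-1=O(\eta^{3/4})$, so (5) and (17) give
$$cX'(s)=-F'(s_*)(s-s_*)-\eta B\int\cos\frac{s-r}\eta\,\bar m(dr)-\omega(s)+O(\eta^{3/2}).$$
Let $\mathcal Z_\eta$ and $\nu_\eta$ be the images of $\mathcal Z$ and $\bar m$ under $y=(s-s_*)/\eta$. Integrating and using (18), we get, for $|y|\le C\eta^{-1/4}$,
$$\frac c{\eta^2}X(s_*+\eta y)=\mathrm{const}-\frac{F'(s_*)}2y^2-B\int\sin(y-r)\,\nu_\eta(dr)+O(\eta^{1/4}).\tag{19}$$

The left side of (19) is maximal on $\mathcal Z_\eta$. Comparison with $y=0$ shows that the sets $\mathcal Z_\eta$ are uniformly bounded. Along a subsequence, $\nu_\eta$ thus converges weakly to a measure $\nu$ of mass $M$. By (19), all limit points of $\mathcal Z_\eta$, and in particular all points of $\operatorname{supp}\nu$, are global maximum points of
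$$Y(y)=-\frac\beta2y^2-B\int\sin(y-r)\,\nu(dr).$$

*Step 2: identification of $\nu$.* Consider the positive measure
$$\nu_*=\Big(\frac M2+\frac{\pi\beta}{4B}\Big)\delta_{-\pi/2}+\Big(\frac M2-\frac{\pi\beta}{4B}\Big)\delta_{\pi/2}.$$
Replacing $\nu$ by $\nu_*$ in the formula for $Y$ gives $Y_*(y)=-\frac\beta2(y^2+\pi\cos y)$. Since $Y_*'=\beta(\frac\pi2\sin y-y)$, the global maximum points of $Y_*$ are exactly $\pm\pi/2$. As the sine is odd,
$$\int Y\,d(\nu-\nu_*)+\int Y_*\,d(\nu_*-\nu)=-B\iint\sin(y-r)\,(\nu-\nu_*)(dr)\,(\nu-\nu_*)(dy)=0.$$
Both integrals on the left are non-negative, because the two measures have equal mass and each is carried by the maximum points of its own function. So both integrals vanish.

The vanishing of the second shows that $\nu=a_-\delta_{-\pi/2}+a_+\delta_{\pi/2}$. The vanishing of the first shows that $Y$ is maximal at $\pm\pi/2$. Then $0=Y'(\pi/2)=-\pi\beta/2+B(a_--a_+)$. Hence $\nu=\nu_*$ and $Y=Y_*$.

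*Step 3: there are exactly two atoms.* By Steps 1 and 2, the sets $\mathcal Z_\eta$ accumulate only at $\pm\pi/2$. The last term of (14) vanishes unless $\big||s|/\eta-\pi/2\big|\le1/2$. Hence, for small $\eta$, we have $\omega(s_*+\eta y)=0$ on the two intervals $|y\mp\pi/2|\le1/4$. On these intervals, (17) gives, uniformly,
$$k'(s_*+\eta y)\to-Y_*''(y)=\beta\Big(1-\frac\pi2\cos y\Big)\ge\beta\Big(1-\frac\pi8\Big)>0.$$
By (13), each interval contains at most one point of $\mathcal Z_\eta$. Each also carries positive mass.

Since $0\in\mathcal Z$ and $\operatorname{supp}m\subset[0,\infty)$, we conclude that $\bar m=m_0\delta_0+m_1\delta_\ell$, where
$$g:=\frac\ell\eta\to\pi,\qquad m_0+m_1\to M,\qquad m_0-m_1\to\frac{\pi\beta}{2B}\in\Big(0,\frac{M_-}2\Big].\tag{20}$$
This proves the first assertion.

*Step 4: the equation for the gap.* On $[0,\ell]$, write $k=\bar k+\omega$, where
$$\bar k(s)=F(s)+\eta B\Big(m_0\cos\frac s\eta+m_1\cos\frac{s-\ell}\eta\Big).$$
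We have $\bar k(0)=\bar k(\ell)=1$ and $\bar k-1=O(\eta)$. Also $\int_0^\ell f(k)=X(\ell)-X(0)=0$. Insert (5) into this identity. The terms $\int\omega$ and $\int\omega(\bar k-1)$ are $O(\eta^{11/4})$, while $\int(\bar k-1)^2$ and the cubic remainder are $O(\eta^3)$. Therefore
$$\int_0^\ell(\bar k-1)\,ds=c^{-2}\int_0^\ell\omega^2\,ds+O(\eta^{11/4}).\tag{21}$$

The left side equals $\int_0^\ell\bar k-\frac\ell2\big(\bar k(0)+\bar k(\ell)\big)$. The contribution of $F$ to this expression is $O(\ell^3)$. Computing the contribution of the cosines, we find
$$\int_0^\ell(\bar k-1)\,ds=\eta^2B(m_0+m_1)\Big[\sin g-\frac g2(1+\cos g)\Big]+O(\eta^3)=\eta^2BM(\pi-g)(1+o(1))+O(\eta^3).$$

For the right side, note that for $0\le y\le g$,
$$\frac{\omega(\eta y)}{\eta^{3/4}}=m_0\,\psi\Big(y-\frac\pi2\Big)\cos\Big(\frac y\eta+\theta\Big)+m_1\,\psi\Big(g-y-\frac\pi2\Big)\cos\Big(\frac{g-y}\eta+\theta\Big).$$
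The two phases add up to $\Psi$. Since $\psi$ is even, $\psi(g-y-\pi/2)\to\psi(y-\pi/2)$ uniformly. After squaring, the terms oscillating with frequency $2/\eta$ have integrals $O(\eta)$. Hence
$$\int_0^\ell\omega^2\,ds=\frac{\eta^{5/2}}2\big(m_0^2+m_1^2+2m_0m_1\cos\Psi+o(1)\big).$$
Since $q=2c^2B(\pi-g)\eta^{-1/2}$, equation (21) becomes
$$q=M\cos^2\frac\Psi2+\frac{(m_0-m_1)^2}M\sin^2\frac\Psi2+o(1).$$
Here $M_-\le M\le C_0$ and, by (20), $(m_0-m_1)^2/M\le M_-/4+o(1)$. This proves (16). ∎

## 6. Proof of Theorem 3

Put $\Lambda=1/(2c^2B\sqrt\eta)$. Fix $\eta$ so small that Lemma 10 applies, the density $J=J_{\eta,0}/|J_{\eta,0}|_1$ satisfies $|J/\Gamma-1|\le\varepsilon$, and the interval
$$I=\Big[\frac\pi\eta-\frac34\Lambda M_-,\ \frac\pi\eta-\frac12\Lambda M_-\Big]$$
contains at least $n$ of the intervals $I_j=[2j\pi,(2j+1)\pi]$, $j\in\mathbb Z$.

Let $\kappa=\min\{1/4,M_-/8\}$. For a $(J_{\eta,\theta},L)$-wave $\varphi$, define $s_0$, $s_1$ and $\ell(\varphi)$ by
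$$\int_{-\infty}^{s_0}\varphi=\kappa=\int_{s_0+\eta}^{s_1}\varphi,\qquad\ell(\varphi)=s_1-s_0.$$
The number $\ell(\varphi)$ does not change when $\varphi$ is translated. Define $q$ and $\Psi$ by (15) with $\ell=\ell(\varphi)$. Then
$$2\theta=\Psi-\frac\pi\eta+\Lambda q.\tag{22}$$

**Lemma 11.** *There is $L_0$ such that (16) holds for all $L\ge L_0$, all $\theta\in\mathbb R$ and all $(J_{\eta,\theta},L)$-waves.*

**Proof.** Suppose that (16) fails for waves $\varphi_j$ with $L_j\to\infty$. By periodicity and translation, we may assume that $\theta_j\to\theta$ and $s_0=0$. By Lemmas 8 and 10, no mass escapes to $-\infty$, and a subsequence of $\varphi_j\,ds$ converges vaguely to a measure whose restriction to some half-line $(-\infty,\sigma+4d]$ is $m_0\delta_\sigma+m_1\delta_{\sigma+\ell}$.

Since $m_0>\kappa>0$, the normalization $s_0=0$ forces $\sigma=0$. Since $\ell>\eta$ and $m_1>\kappa$, we also get $\ell(\varphi_j)\to\ell$. The strict inequalities (16) hold for $(\ell,\theta)$ by Lemma 10. Hence they hold for $(\ell(\varphi_j),\theta_j)$ when $j$ is large, a contradiction. ∎

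Fix $L\ge L_0$. Apply Lemma 4 to the kernels $J_{\eta,\theta}(\cdot/L)/L$ with $|\theta|\le\Theta$, and let $\mathcal C$ be the resulting connected set. Its waves are positive and obey a common exponential bound at $-\infty$. Therefore $s_0$ and $s_1$, and hence $q$ and $\Psi$, are continuous on $\mathcal C$.

By (16), $q$ is bounded independently of $\Theta$. By (22), we can thus choose $\Theta$ so large that $\Psi$ takes values on both sides of $I$ on $\mathcal C$.

Let $I_j\subset I$. If $\Psi=2j\pi$ at a point of $\mathcal C$, then $q>3M_-/4$ by (16), and so $\theta>0$ by (22). If $\Psi=(2j+1)\pi$, then $q<M_-/2$, and so $\theta<0$. Consider the subsets of $\mathcal C$ given by
$$\mathcal C_1=\{\Psi\le2j\pi\}\cup\{\Psi\in I_j,\ \theta\ge0\},\qquad\mathcal C_2=\{\Psi\ge(2j+1)\pi\}\cup\{\Psi\in I_j,\ \theta\le0\}.$$
They are relatively closed and non-empty, and they cover $\mathcal C$. Since $\mathcal C$ is connected, they have a common point. By the two sign conditions just obtained, this point satisfies $\theta=0$ and $\Psi\in I_j$.

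We obtain at least $n$ waves for the single kernel $J_{\eta,0}(\cdot/L)/L$. Their values of $\ell=\eta^2\Psi$ are distinct, so no two are translates of each other. Multiplied by $|J_{\eta,0}|_1$, they become waves for $K=J(\cdot/L)/L$. By Lemma 3, they are wavefronts. This completes the proof of Theorem 3. ∎

**Remark 1.** The term $c^{-2}\int\omega^2$ in (21), which produces the multiplicity, comes from the term $p^2$ in $\phi''/\phi=p'+p^2$. It is therefore an effect of diffusion.

**Remark 2.** The kernels (14) are not monotone on $\mathbb R_+$. Our results do not decide uniqueness for all even kernels that are non-increasing on $\mathbb R_+$, or for all kernels with positive Fourier transform. In particular, they do not cover the top-hat kernel, which is not a PF density.
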